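# Shell occupation, peak heights and the Widom line of a three-dimensional core-softened potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of core-softened potentials have suggested that the Widom line is the locus on which the radial distribution function is equally high at the two length scales. We locate both lines rigorously, in three dimensions and in the thermodynamic limit, for a potential with a thin hard core, a shoulder of height $\varepsilon\gg T$ and an attractive well. Let $\rho_0$ be the close-packing density of the shoulder. The compressibility maximum lies at $p=\rho_0\varepsilon+O(\rho_0T)$, as does the line on which the first shell is half filled. The two peaks are equal at $p=\rho_0\varepsilon-2\rho_0T\ln(\varepsilon/T)+O(\rho_0T)$, where the first shell is almost empty and the shoulder hardly contributes to the specific heat. On the Widom line the peak ratio is of order $(\varepsilon/T)^2$. Thus the equal-peak rule fails and an occupation rule replaces it. We also prove a density anomaly between the two lines.

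## I. Introduction

A core-softened potential lets two particles sit at a distance $r_1$ inside a repulsive shoulder or at a distance $r_2$ outside it. Since the work of Hemmer and Stell [2], the competition between these distances has been a standard model for transitions between dense phases and for the anomalies of water. In the one-phase region, the open and dense states are separated by the Widom line, a ridge of maxima of the compressibility and the specific heat [3].

Several structural markers for this ridge have been proposed from simulations. They include minima of the translational order parameter [4] and equal fractions of two kinds of particles [5]. Salcedo, Barraz and Barbosa [1] simulated nine shoulder-and-well potentials and identified the Widom line with the condition $g(r_1)=g(r_2)$. They also found the density anomaly in a region where compression raises $g(r_1)$ and lowers $g(r_2)$, as suggested in Ref. [6].

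Exact results on these questions concern one dimension [7,8]. In three dimensions, approximate theories and simulations of penetrable spheres show that lattice sites become doubly occupied under pressure [9,10]. To our knowledge, neither the Widom line nor the equal-peak line has been located rigorously in three dimensions.

Does the equal-peak rule follow from the two-scale mechanism? We show that it does not. For a thin core and a high shoulder, the two lines are separated by a number of ridge widths that grows as $2\ln(\varepsilon/T)$. The occupation of the first shell does locate the ridge, and it fixes the density through an explicit relation. The proofs use Hales's theorems on sphere packings and involve no closure approximation. The regime is dense and presumably crystalline, so it differs from the liquid regime simulated in Ref. [1].

Section II defines the model. Section III treats the phase diagram, the radial distribution function, the density anomaly and the Widom line. Section IV gives the conclusions.

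## II. The Model

We use the shoulder diameter as the unit of length and set $k_B=1$. The pair potential is

$$
U(r)=\begin{cases}\infty,& r<a,\\ \varepsilon,& a\le r<1,\\ -w\,\varphi(r),& r\ge1.\end{cases}\tag{1}
$$

Here $a>0$, $w\ge0$, and $\varphi$ is a fixed $C^1$ function with values in $[0,1]$ that vanishes beyond some range $R$. This is the shape studied in Ref. [1], with sharp edges for the core and the shoulder. Two particles *overlap* if their distance is less than 1. Put

$$
K=\frac\varepsilon T,\qquad J=\frac wT,\qquad \rho_0=\sqrt2,\qquad p_0=\rho_0\varepsilon,\qquad \xi=\frac{p-p_0}{\rho_0T}.
$$

We work in the grand canonical ensemble with activity $z$, in a periodic cube of volume $V$. The partition function is $\Xi$, and $p/T=\lim V^{-1}\ln\Xi$. The density $\rho$ and the direction-averaged pair density $\rho^2g(r)$ are averaged over $V\in[V_0,2V_0]$, which makes the virial theorem exact in the limit. The structural quantities are the two peak heights and the occupation of the first shell,

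$$
g_1=g(a^+),\qquad g_2=g(1^+),\qquad n_1=4\pi\rho\int_a^1r^2g(r)\,dr .
$$

All results hold for every limit point of $(\rho,g_1,g_2,n_1)$ as $V_0\to\infty$. Phase coexistence is therefore allowed.

Fix any $J_0\geq0$. A temperature is *admissible* if

$$
K\ge K_0,\qquad J\le J_0,\qquad a\le a_0/K,\tag{2}
$$

where $K_0$ is large and $a_0$ is small. The admissible temperatures span an arbitrarily large ratio when $a$ and $w/\varepsilon$ are small. Statements that compare several temperatures assume that all of them are admissible. The positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, are independent of $K,J,a$ and $p$.

We need two published results. A *packing* is a set of centers with no overlaps. It is *saturated* if no center can be added. Let $v(x)$ be the volume of the Voronoi cell of a center $x$. A function on the centers is *negligible* if its sum over a ball of radius $r$ is bounded above by $O(r^2)$.

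**(H1)** (Ref. [11], Theorems 1.5–1.7.) Each center of a saturated packing determines a decomposition star, which records the positions of nearby centers and belongs to a compact space. There is a negligible function $A$ such that $v+A$ is a continuous function of the star. The minimum of this function is $1/\rho_0$. It is attained only when the neighbors form the twelve-point fcc or hcp kissing pattern.

**(H2)** (Ref. [12], Chapter 6.) Let $\Lambda(x)=\sum_{x'\ne x}\max\{0,(1.26-|x-x'|)/0.26\}$. Then $\Lambda(x)\le12$ in every packing. There is a constant $m_2>0$ such that $1/\rho_0+m_2(12-\Lambda)-v$ is negligible in every saturated packing.

## III. Results

**Theorem 1.** *Fix $\varphi$, $J_0$ and $X\ge1$. There are $K_0$ and $a_0$ such that the following hold at every admissible temperature and every pressure with $|\xi|\le K/4$.*

*(a) The occupation determines the density:*

$$
\frac{\rho_0}{\rho}=1-\frac{n_1}{2}+O(K^{-1}).\tag{3}
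$$

*(b) For $\xi\le0$, $n_1\le Ce^{\xi/4}$. For $\xi\ge1$, $|n_1-1|\le C/\xi$.*

*(c) For $\xi\le X$,*

$$
n_1\ge ce^{\xi},\qquad g_1\asymp K^3e^{\xi},\qquad g_2=\frac{3p}{2\pi\rho^2T}+O(1)\asymp K.\tag{4}
$$

*The constants in (a) and (b) do not depend on $X$.*

The guiding picture is that of free-volume theory [13]. Each particle occupies a cage of size $1/K$, and a second particle enters the cage with relative weight of order $e^\xi$. The inner peak concentrates this weight in a volume $K^{-3}$. The outer peak spreads the neighbors over a shell of thickness $K^{-1}$. Sections III A and III B give the proof.

### A. Pressure-temperature phase diagram

Call a center of a packing *regular* if twelve other centers lie within $\tau$ of the respective points of an fcc or hcp kissing pattern around it. Here $\tau$ is a small fixed constant. We use two properties of these patterns.

First, every direction is within $45^\circ$ of a pattern point. For small $\tau$, a regular center therefore has no thirteenth neighbor within distance $1.3$. Let $1+s_i$ be the largest distance from a regular center $x_i$ to its twelve neighbors. Put $s_i=1$ if $x_i$ is not regular.

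The *cage* $F_i$ is the set of points that overlap $x_i$ and no other center. If $x_i$ is regular, a point at distance $r<1$ from it has squared distance at most $1+3s_i-0.28r$ from some neighbor. Hence, for every center,

$$
F_i\subset\{x:|x-x_i|\le11s_i\}.\tag{5}
$$

Second, for any unit vector $e$, the pattern points $u$ with $u\cdot e<0$ span space. Indeed, each pattern is a regular hexagon with a triangle on either side of its plane. If $e$ is normal to that plane, one triangle suffices. Otherwise two adjacent vertices of the hexagon have $u\cdot e<0$. So does one of the other six points, because those six span space and sum to zero.

By compactness, there is $\theta>0$ such that three pattern points always have $u\cdot e\le-\theta$ and a determinant of modulus at least $\theta$. We choose $\tau\ll\theta$.

**Lemma 1.** *For a packing of $n$ centers in a large periodic cube, the deficit $D=\rho_0V-n$ satisfies $\sum_is_i\le C_1D$.*

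*Proof.* Suppose first that the packing is saturated, and extend it periodically. The sum of $v-1/\rho_0$ over one period is $D/\rho_0$. By (H1) and compactness, $v+A-1/\rho_0$ is nonnegative everywhere and is at least a positive constant at irregular centers. Summing over large balls shows that $D\geq0$ and that at most $CD$ centers per period are irregular.

Similarly, (H2) gives $\sum_i[12-\Lambda(x_i)]\le CD$. Every term is nonnegative, and the term of a regular center is at least $s_i/0.26$. This proves the saturated case.

Any packing can be saturated by adding at most $D$ centers. Each addition changes boundedly many $s_i$, each by at most 1. ∎

**Lemma 2.** *Given $B,\gamma>0$, there is $C$ such that, for each $K\ge1$ and all sufficiently large $V$,*

$$
\sum_n\frac{(BK^3)^n}{n!}\int_{\rm packings}e^{-\gamma K\sum_i s_i}\,dx_1\cdots dx_n\le e^{CV}.\tag{6}
$$

*Proof.* Divide the box into cells of side between $\theta/8$ and $\theta/4$. Each cell holds at most one center. Order the cells by their first coordinate, breaking ties arbitrarily, and fix the set of occupied cells.

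Consider a cell farther than 2 from the boundary. If its center is regular, it has three neighbors in earlier cells whose unit direction vectors have a determinant of modulus at least $\theta/2$.

For a point $x$ of the cell, let $\hat s(x)$ be the smallest $s<1$ for which such a triple of earlier centers lies at distances in $[1,1+s]$. Put $\hat s=1$ if there is none. Then $\hat s(x_i)\le s_i$, and $\hat s$ depends only on $x$ and the earlier centers.

Only boundedly many triples are within reach. For each one, the map from $x$ to its three distances has that determinant as its Jacobian, and is at most two-to-one where the determinant is nonzero. So $\{\hat s\le s\}$ has volume at most $Cs^3$, and

$$
\int_{\rm cell}e^{-\gamma K\hat s(x)}\,dx\le CK^{-3}.
$$

Integrate over the centers from the last to the first. Each interior cell contributes at most a constant. The $O(V^{2/3})$ boundary cells contribute at most $BK^3$ each. Summing over the sets of occupied cells gives Eq. (6). ∎

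Now take a configuration of $N$ particles with $m$ overlapping pairs. By a fixed measurable rule, choose a nonoverlapping subset $I$ of maximum size $n$, as in proofs of Turán's theorem. Define $D$, $s_i$ and $F_i$ from $I$.

Every other particle overlaps a member of $I$. Two other particles in the same cage overlap each other, since otherwise they could replace its center and enlarge $I$.

Choose one *partner* from each cage that contains another particle. Let $k$ be the number of partners, and put $l=N-n-k$ and $m'=m-k$. Each of the $l$ remaining particles overlaps either two members of $I$, or one member and its partner. Hence

$$
m'\ge2l.\tag{7}
$$

Parametrize the activity by $z=K^3e^{K+y}$, and put $y_+=\max(y,0)$.

**Proposition.** *Suppose that $K$ is large, $J\le J_0$, $|y|\le K/2$ and $a\le1/(2K)$. Then*

$$
\xi=y+y_++O(1),\tag{8}
$$

*and, for large $V$,*

$$
\Big\langle D+m'+\sum_is_i\Big\rangle\le \frac{CV}{K}.\tag{9}
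$$

*For $y\le0$ the condition on $a$ is unnecessary.*

*Proof.* Let $\lambda=K+y+y_+$, so that $K/2\le\lambda\le2K$.

For a lower bound, take an fcc lattice with nearest-neighbor distance $1+2/K$ and a ball of radius $1/K$ around each site. Put one particle in each ball if $y\le0$, and two if $y>0$. Different balls produce no overlaps. The hard core excludes at most $1/8$ of the positions of a pair, and the well only increases the weight.

Each ball thus has weight at least $ce^\lambda$, and there are at least $\rho_0V(1-6/K)-o(V)$ balls. Therefore

$$
\ln\Xi\ge(\rho_0\lambda-C)V.\tag{10}
$$

For an upper bound, divide the box into cubes of side between $1/3$ and $1/2$. Particles in the same cube overlap, so the number of pairs within distance $R$ is at most $C(N+m)$. The energy therefore obeys $H/T\ge Km-C(N+m)$. With Eq. (7), this gives

$$
e^{-H/T+Km'/8}\le C^n\,(Ce^{-K})^k\,(Ce^{-7K/4})^l .
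$$

Integrating the $l$ remaining particles freely gives a factor $\exp(Cze^{-7K/4}V)\le e^V$. By Eq. (5), summing over the possible partner of $x_i$ gives a factor

$$
1+Cze^{-K}|F_i|\le1+Ce^y(Ks_i)^3\le Ce^{y_+}e^{Ks_i/(8C_1)} .
$$

Moreover, $(ze^{y_+})^n=K^{3n}e^{\lambda\rho_0V-\lambda D}$, and Lemma 1 gives

$$
e^{-\lambda D+KD/8}\le e^{-3KD/8}\le e^{-3K\sum_i s_i/(8C_1)}.
$$

Lemma 2 with $\gamma=1/(4C_1)$ now yields

$$
\Xi\,\big\langle e^{K(D+m')/8}\big\rangle\le e^{(\rho_0\lambda+C)V}.\tag{11}
$$

Since $p/T=\rho_0(K+\xi)$, Eqs. (10) and (11) prove Eq. (8). Together with Jensen's inequality and Lemma 1, they also prove Eq. (9). ∎

The pressure increases with $y$, so Eq. (8) covers the whole range $|\xi|\le K/4$.

*Proof of Theorem 1(a).* We have $N=\rho_0V+m-D-m'+l$. Equations (7) and (9) give

$$
\rho=\rho_0+\tfrac12\rho n_1+O(K^{-1}),\tag{12}
$$

which is equivalent to Eq. (3). Since $k\le n$, we also have

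$$
\rho_0-C/K\le\rho\le2\rho_0+C/K.\tag{13}
$$

∎

### B. Radial distribution function

For a configuration $\omega$, let $W(x|\omega)=T^{-1}\sum_{x'\in\omega}U(|x-x'|)$. We use the insertion identity [14]

$$
\Big\langle\sum_{x\in\omega}f(x,\omega\setminus x)\Big\rangle=z\int dx\,\big\langle e^{-W(x|\omega)}f(x,\omega)\big\rangle .\tag{14}
$$

In particular, with $u$ ranging over the unit sphere,

$$
\rho^2g(r)=\frac zV\Big\langle\sum_{x\in\omega}\int\frac{du}{4\pi}\,e^{-W(x+ru|\omega)}\Big\rangle .\tag{15}
$$

The next lemma controls the attraction. It is a version of Ruelle's superstability argument [15] that is uniform in $K$.

**Lemma 3.** *Let $K$ be large, $J\le J_0$ and $z\le e^{7K/4}$. A given cube of the partition into cubes of side between $1/3$ and $1/2$ contains at least $j\ge3$ particles with probability at most $e^{-Kj/13}$.*

*Proof.* On this event, choose a cube that maximizes its occupancy minus its lattice distance $d$ from the given cube. Its occupancy is some $i\ge j+d$, and every cube within interaction range of it has occupancy at most $i+C$.

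A particle in the chosen cube thus has $W\ge K(i-1)-Ci$. By Eq. (14), this situation has probability at most $ze^{-K(i-1)+Ci}$. Summing over the cube and over $i$ gives $Ce^{11K/4-Kj+Cj}$, which is at most $e^{-Kj/13}$. ∎

Let $Q(x)$ count the particles within $R+3$ of $x$. Call $x$ *crowded* if a cube meeting that ball holds three or more particles. For uncrowded $x$, $Q(x)\le C$. Lemma 3 gives

$$
\Big\langle\sum_xe^{JQ(x)}\Big\rangle\le CV,\qquad
\Big\langle\sum_{x\ \rm crowded}e^{JQ(x)}\Big\rangle\le e^{-cK}V.\tag{16}
$$

For $a\le r<1$ we have $W(x+ru|\omega)\ge K-JQ(x)$. Equation (15) therefore implies

$$
\rho^2g(r)\le CK^3e^y\qquad(a\le r<1).\tag{17}
$$

*Proof of Theorem 1(b).* By Eq. (17), the mean number of overlapping pairs shorter than $r$ is at most $CK^3e^yr^3V$. A longer pair is either one of the $m'$ extra pairs, or a center and its partner with $s_i\ge r/11$. By Eq. (9), the mean number of longer pairs is at most $CV/(Kr)$.

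If $-4\ln K\le y\le0$, choose $r=e^{-y/4}/K$. If $y<-4\ln K$, use Eq. (17) alone. In both cases, and for any core size,

$$
\langle m\rangle\le Ce^{y/4}V\qquad(y\le0).\tag{18}
$$

For $y>0$, convexity of $p/T$ in $y$ and Eq. (8) give $\rho\ge2\rho_0-C/y$. Equations (3) and (13) then give $|n_1-1|\le C/y$. Finally, Eq. (8) converts these bounds from $y$ to $\xi$. They are trivial for bounded $\xi$, because $n_1$ is bounded. ∎

*Proof of Theorem 1(c).* Here $y=\xi+O(1)$ is bounded above. Equation (17) gives the upper bound on $g_1$. The remaining estimates take three steps.

*Step 1: the outer peak.* Differentiate $\ln\Xi$ with respect to $V$ by rescaling the coordinates, and average over $[V_0,2V_0]$. This gives

$$
\frac pT=\rho+\frac{2\pi}{3}\rho^2\Big[a^3g_1+\big(1-e^{-K-J\varphi(1)}\big)g_2+J\int_1^Rr^3\varphi'(r)g(r)\,dr\Big].
$$

The term $a^3g_1$ is bounded by Eq. (17), since $aK\le1/2$. The integral is bounded because there are at most $C(N+m)$ pairs within distance $R$. This proves the formula for $g_2$.

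*Step 2: particles without overlaps.* Call such particles *isolated*, and let $\rho_{\rm iso}$ be their density. Choose a large constant $t$. Discard the members of $I$ with $s_i>t/K$. Also discard those that belong, or whose partners belong, to one of the $m'$ extra pairs.

By Eq. (9), a density of at least $\rho_0/2$ remains. Each remaining center is either isolated or belongs to a pair of length at most $11t/K$ that overlaps nothing else.

Removing one member of such a pair leaves an isolated particle. By Eqs. (14) and (16), these pairs have density at most $Ct^3e^y(\rho_{\rm iso}+e^{-cK})$. Since $y$ is bounded above, it follows that $\rho_{\rm iso}\ge c$.

*Step 3: clearance.* We bound the density of uncrowded particles whose nearest neighbor lies at a distance in $[1,1+\delta]$, where $\delta\le1$. The argument is that of Kneser's inequality for parallel sets [16].

In Eq. (14), write the inserted point as $x_0+ru$, where $x_0$ is its nearest particle. Voronoi cells are convex, so $x_0$ is also nearest to $x_0+u$. Neither point overlaps any particle. Since $\varphi$ is Lipschitz and the inserted point is uncrowded, the two values of $W$ differ by at most $C$.

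Integrating over $r$ and using Eq. (15), the density in question is at most $C\delta\rho^2g_2\le C\delta K$.

Take $\delta=\eta/K$ with a small constant $\eta$. By Step 2 and Eq. (16), particles with no neighbor within $1+\delta$ still have density at least $c$. A point at distance $r\in[a,\delta]$ from such a particle overlaps only that particle, so it has $W\le K$. Equation (15) gives

$$
\rho^2g(r)\ge cK^3e^y\qquad(a\le r\le\delta).\tag{19}
$$

Choose $a_0=\eta/4$. Equation (19) is the lower bound on $g_1$, and integrating it over $r$ gives $n_1\ge ce^y$. ∎

### C. Density anomaly

**Corollary.** *Suppose that $C\ln K/K\le e^\xi\le1/C$, with $C$ sufficiently large. Then $\rho(p,T)>\rho(p,T/8)$, so the system contracts on heating. Moreover, isothermal compression from $8\xi$ to $\xi$ raises $g_1$ and lowers $g_2$.*

*Proof.* By Eq. (12) and Theorem 1(c),

$$
\rho(p,T)\ge\rho_0+ce^\xi-C/K.
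$$

Cooling to $T/8$ at fixed pressure replaces $\xi$ by $8\xi$. Theorem 1(b) gives

$$
\rho(p,T/8)\le\rho_0+Ce^{2\xi}+C/K.
$$

The difference is at least $ce^\xi/2$ in the stated range.

The same bounds apply to the isothermal compression. By Eq. (4), $g_1$ is multiplied by at least $ce^{7|\xi|}>1$. The change of $g_2$ is at most $C|\xi|-cKe^\xi$, which is negative. ∎

This proves, in finite-difference form, that the structural signature of Refs. [1,6] accompanies the anomaly in this range. It also shows that a discontinuous shoulder does not rule out a density anomaly.

### D. Widom line

We measure response functions at finite resolution, so that they remain defined at phase transitions. For $|\xi|\le K/4-1$, the compressibility is

$$
\bar\kappa_T(p)=\frac{\ln\rho(p+\rho_0T)-\ln\rho(p-\rho_0T)}{2\rho_0T}.
$$

For the specific heat, let $\mu_\infty$ be the chemical potential of the system with the same well and $\varepsilon=\infty$. Put $\beta=1/T$ and $\Phi=\beta(\mu_\infty-\mu)$, at equal pressures. The contribution of the penetrable shoulder to $c_p$ is $\beta^2\partial_\beta^2\Phi$. At any fixed resolution $0<h<1$, it becomes

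$$
\Delta c_p=h^{-2}\big[\Phi((1+h)\beta)-2\Phi(\beta)+\Phi((1-h)\beta)\big].
$$

**Theorem 2.** *There is a constant $M$, depending only on $\varphi$ and $J_0$, for which the following hold. Take $X\ge M$ in Theorem 1.*

*(i) The maximum of $\bar\kappa_T$ is at least $c/(\rho_0T)$ and lies in the band $|\xi|\le M$. The occupation $n_1$ crosses $1/2$ in the same band, and only there.*

*(ii) For $\xi\le X$, the difference $g_1-g_2$ changes sign at, and only at, pressures of the form*

$$
p=p_0-2\rho_0T\ln(\varepsilon/T)+O(\rho_0T).\tag{20}
$$

*There $n_1=O(K^{-1/2})$, and $\bar\kappa_T$ is a fraction $O(K^{-1/2})$ of its maximum. Throughout the band $|\xi|\le M$, by contrast,*

$$
g_1/g_2\asymp(\varepsilon/T)^2.\tag{21}
$$

*(iii) On the line (20), $\Delta c_p=O(K^{-(1-h)/2})$ as $K\to\infty$. On an isobar $3p_0/4\le p<p_0$, $\Delta c_p\ge c_h>0$ at some temperature with $-M_h\le\xi\le-1$. The constants may depend on $h$, and the last assertion assumes that the temperatures with $-2M_h\le\xi\le-1$ are admissible.*

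*Proof.* By Theorem 1(a,b),

$$
\frac\rho{\rho_0}=\begin{cases}1+O(e^{\xi/4}+K^{-1}),&\xi\le0,\\ 2+O(1/\xi),&\xi\ge1.\end{cases}\tag{22}
$$

Choose a fixed integer $M_1$ such that $\ln\rho$ rises by at least $1/2$ between $\xi=-M_1$ and $\xi=M_1$. At some point of this interval, $\rho_0T\bar\kappa_T\ge1/(4M_1)$.

For $|\xi|\ge M$, Eq. (22) gives $\rho_0T\bar\kappa_T\le C/M+C/K$. This is smaller once $M$ and $K_0$ are large. The assertion about $n_1$ follows from Theorem 1(b), which proves (i).

Equation (4) gives $g_1/g_2\asymp K^2e^\xi$. Together with Theorem 1(b) and Eq. (22), this proves (ii).

For (iii), choose $C_0\ge1$ so that $\xi\le-C_0$ implies $y\le0$. We first show that

$$
ce^\xi\le\Phi\le Ce^{\xi/4}\qquad(-K/4\le\xi\le-C_0).\tag{23}
$$

Hold $z$, $J$ and $a$ fixed, and regard $P=p/T$ as a function of the shoulder height $K'$. Since $\partial_{K'}\ln\Xi=-\langle m\rangle$, the difference $P(K)-P(\infty)$ is the integral of the overlap density over $K'\ge K$. Equation (17) justifies taking the infinite-volume limit under the integral.

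At height $K'$ the parameter $y$ is at most $y-(K'-K)$. Equation (18) therefore bounds the integral above by $Ce^{y/4}$. Applying Eq. (19) for $K\le K'\le K+1$ bounds it below by $ce^y$.

The slope of $P(\infty)$ with respect to $\ln z$ is at most $\rho_0$. It is also at least $c$ at the present activity and above. This follows from convexity, because $P(\infty)\le C$ at $z=1$, while $P(\infty)\ge cK$ at the present activity, where $\ln z\le2K$. Thus $\Phi\asymp P(K)-P(\infty)$, which proves Eq. (23).

Along an isobar, $\xi$ is proportional to $\beta$. The upper bound in Eq. (23) gives the first assertion of (iii).

For the second, let $\beta_0$ correspond to $\xi=-C_0$, and put $\beta_j=\beta_0(1-h)^{-j}$. Let $\zeta\geq0$ be an upper bound for $h^2\Delta c_p$ at $\beta_1,\dots,\beta_q$. Since $\Phi\ge0$, we have $\Phi(\beta_{j-1})\le2\Phi(\beta_j)+\zeta$. Iteration and Eq. (23) give

$$
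ce^{-C_0}\le2^qC\exp\big[-C_0(1-h)^{-q}/4\big]+2^q\zeta .
$$

For a sufficiently large fixed $q$, the first term on the right is less than half the left side. Hence $\zeta$ is bounded below by a positive constant, as required. ∎

Equation (21) can also be written $g_1\asymp g_2^{\,3}$, so on the Widom line the peaks obey a cubic relation. Equality of the two shell populations fails as well. By Eq. (9), a particle has on average at least $6-O(K^{-1})$ neighbors between distances $1$ and $1.3$, whereas $n_1\le1+O(K^{-1})$.

The potentials simulated in Ref. [1] lie outside the regime (2), but thermodynamics alone cannot enforce equal peaks for them either. At fixed particle number, add to the potential a smooth dip or bump of value $-E$ at $r_1$, and let its width tend to zero. By dominated convergence, the isobaric partition function converges locally uniformly for complex $\beta$ and $\beta p$ with positive real parts. The response functions therefore converge with all their derivatives, and their nondegenerate maxima are unchanged in the limit. The ratio $g(r_1)/g(r_2)$, however, is multiplied by $e^{\beta E}$. A suitable $E$ puts any chosen state on the equal-peak line.

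## IV. Conclusions

We have determined the relation between shell structure and thermodynamic response for a family of three-dimensional core-softened potentials. Under compression at low temperature, the system passes three landmarks:

1. The peaks of $g(r)$ become equal at $\xi=-2\ln K+O(1)$, while the first shell is almost empty.
2. The system contracts on heating throughout $-\ln K+\ln\ln K+C\le\xi\le-C$.
3. The compressibility peaks at $\xi=O(1)$, where the first shell fills and the density doubles.

The equal-peak rule of Ref. [1] thus misses the Widom line by an unbounded number of ridge widths. The line $n_1=1/2$ locates it to within a bounded number of widths. Equation (3) explains this: up to $O(T/\varepsilon)$, the volume is a linear function of the occupation. The peak heights also depend on the widths of the shells.

The theorems concern thin cores and high shoulders, and their constants are not explicit. They do not contradict the numerical coincidence reported for thick-core liquids. Nor do they decide whether a given well produces a crossover or a first-order transition with a critical point. By Eq. (22), any density jump of fixed size in the pressure range studied must lie at $\xi=O(1)$, in the same region as the ridge. An equally precise occupation rule for thick-core liquids remains an open problem.

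## References

[1] E. Salcedo, N. M. Barraz Jr., and M. C. Barbosa, arXiv:1212.6415.

[2] P. C. Hemmer and G. Stell, Phys. Rev. Lett. **24**, 1284 (1970).

[3] L. Xu *et al.*, Proc. Natl. Acad. Sci. USA **102**, 16558 (2005).

[4] A. B. de Oliveira, G. Franzese, P. A. Netz, and M. C. Barbosa, arXiv:0706.2838.

[5] M. Y. Ha *et al.*, arXiv:1801.05557.

[6] A. B. de Oliveira, P. A. Netz, and M. C. Barbosa, Eur. Phys. J. B **64**, 481 (2008).

[7] M. R. Sadr-Lahijany, A. Scala, S. V. Buldyrev, and H. E. Stanley, arXiv:cond-mat/9908082.

[8] A. M. Montero and A. Santos, arXiv:1812.01268; I. Travěnec and L. Šamaj, arXiv:2609.11394.

[9] C. N. Likos, M. Watzlawek, and H. Löwen, arXiv:cond-mat/9806228.

[10] K. Zhang and P. Charbonneau, arXiv:1203.4501.

[11] T. C. Hales, Ann. Math. **162**, 1065 (2005); corrections in T. C. Hales *et al.*, arXiv:0902.0350.

[12] T. C. Hales, *Dense Sphere Packings: A Blueprint for Formal Proofs* (Cambridge University Press, 2012). See also T. C. Hales *et al.*, Forum Math. Pi **5**, e2 (2017), and N. Scharf, arXiv:1712.03568.

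[13] Z. W. Salsburg and W. W. Wood, J. Chem. Phys. **37**, 798 (1962).

[14] X. X. Nguyen and H. Zessin, Math. Nachr. **88**, 105 (1979).

[15] D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).

[16] M. Kneser, Math. Nachr. **5**, 241 (1951).
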